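\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\N}{\mathrm{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\kp}{\mathfrak{p}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\parts}{\mathrm{par}}

\title{The least prime with a given cycle type in large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be the splitting field of a polynomial of degree $n$ over a number field. Cho, Lemke Oliver and Zaman bounded the least prime whose Frobenius has a given cycle type $\lambda$ by a small power of the discriminant $D_K$. Recent zero-free half-planes replace this by $(\log D_K)^8$, in which the order of the Galois group, possibly $n!$, is hidden as a factor of $\log D_K$. We show that, for every Galois group, this factor may be replaced by $3^n\prod_i\min\{(n/\lambda_i)^{\lambda_i},n^{(\lambda_i+1)/2}\}$. For many cycle types this saves a power of $n!$, even over the bound of Murty, Murty and Saradha that assumes Artin's conjecture. We also show that, up to $e^{O(n)}$, our factor is the best that the standard explicit formula estimates can give for almost all cycle types in $S_n$, with or without Artin's conjecture.
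\end{abstract}

\maketitle

\section{Introduction}

Consider a separable polynomial of degree $n\geq 2$ over a number field $k$, with splitting field $K\neq\Q$ and Galois group $G\leq S_n$. Put
\[
 D_K=|\mathrm{Disc}(K)|,\qquad \cL=\frac{\log D_K}{|G|}.
\]
When $k=\Q$, the quantity $\cL$ is the logarithm of the root discriminant. For a conjugacy invariant set $C\subseteq G$, let $\cP(C)$ be the least norm of a prime $\kp$ of $k$ such that $\N\kp$ is a rational prime not dividing $D_K$ and $\Frob_\kp\in C$.

Cho, Lemke Oliver and Zaman \cite{CLOZ} studied the case where $C$ is defined by a cycle type. They proved bounds $\cP(C)\ll D_K^{\alpha+\varepsilon}$ in which $\alpha$ decays rapidly with $n$ when $G=S_n$. The subject has since been changed by the proof of the quasi-Riemann hypothesis. Throughout, $A\in[2,32]$ is any number such that
\begin{equation}\label{eq:A}
 \zeta_K(s)\neq0\qquad\text{for }\Re s>1-1/A .
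\end{equation}
For every number field one may take $A=32$ by Cureton and Thorner \cite[Theorem 1.1]{CT}, and $A=8$, indeed slightly less, by Liu \cite[Theorem 17.1]{Liu}. Both preprints build on \cite{OAI}. The Riemann hypothesis for $\zeta_K$ is the case $A=2$. The resulting benchmark is
\begin{equation}\label{eq:benchmark}
 \cP(C)\ll(\log D_K)^A=(|G|\cL)^A .
\end{equation}

Our main theorem replaces $|G|$ by a quantity that depends only on the cycle type. For a partition $\lambda=(\lambda_1,\dots,\lambda_r)$ of $n$, define
\[
 B(\lambda)=\prod_{i=1}^r\min\Big\{\Big(\frac n{\lambda_i}\Big)^{\lambda_i},\ n^{(\lambda_i+1)/2}\Big\}.
\]
All implied constants are absolute and effective unless a dependence is displayed.

\begin{theorem}\label{thm:main}
Let $\lambda$ be a cycle type that occurs in $G$, and let $C$ be the set of elements of $G$ of type $\lambda$. Then
\[
 \cP(C)\ll\big(3^nB(\lambda)\,\cL\big)^A .
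\]
\end{theorem}

One has $B(\lambda)\leq\min\{r^n,n^{(n+r)/2}\}$. So for $G=S_n$ the theorem saves a power of $n!$ over \eqref{eq:benchmark} for every class that moves a positive proportion of the roots. If also $\cL=(n!)^{o(1)}$, as for $x^n-x-1$, and $r=o(n)$, then the exponent of $\log D_K$ drops from $A$ to at most $A/2+o(1)$. Theorem \ref{thm:sharp} below shows that $B(\lambda)$ is the right quantity for this method.

For symmetric groups the saving can be stated in two other ways.

\begin{theorem}\label{thm:Sn}
Suppose that $G=S_n$, and let $C$ be a class whose elements move $s\geq2$ points and have $m$ nontrivial cycles. Then
\[
 \cP(C)\ll\Big(\frac{4^n}{|C|^{1/2}}\log D_K\Big)^A
 \qquad\text{and}\qquad
 \cP(C)\ll\Big(\frac{6^s}{s^{(s-m)/2}}\log D_K\Big)^A .
\]
\end{theorem}

The last coefficient is at most $6^ss^{-s/4}$, whatever the cycle lengths. Its counterpart $\alpha(S_n,C)$ in \cite[Theorem 1.2]{CLOZ} equals $1/2$ whenever all cycles have length at most $3$. The first bound extends to all Galois groups, with $4^n$ replaced by a factor that is still $(n!)^{o(1)}$.

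\begin{theorem}\label{thm:all}
There is an absolute constant $c$ such that, for $G$ and $C$ as in Theorem \ref{thm:main},
\[
 \cP(C)\ll\Big(\frac{(\log 3n)^{cn}}{|C|^{1/2}}\log D_K\Big)^A .
\]
\end{theorem}

These gains are in the dependence on the degree and the class. For fixed $n$ we do not lower the exponent $A$, and we gain nothing for completely split primes.

\section{History and discussion of results}

\subsection{From Linnik exponents to logarithmic bounds}
We refer to \cite[\S2]{CLOZ} for the history of bounds $\cP(C)\ll D_K^{\alpha+\varepsilon}$. The case $A=2$ of \eqref{eq:benchmark} goes back to Lagarias and Odlyzko \cite{LO}, and the argument adapts to any zero-free half-plane. Frei, Sofos and Widmer \cite{FSW} worked out the corresponding effective Chebotarev theorem. In particular $\alpha=0$ is now admissible. The dependence on $G$ and $C$, which was the concern of \cite{CLOZ}, has moved from the exponent of $D_K$ to the coefficient of $\log D_K$.

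That coefficient has been studied under the Riemann hypothesis together with Artin's holomorphy conjecture. On these hypotheses the method of Murty, Murty and Saradha \cite{MMS} gives
\begin{equation}\label{eq:MMS}
 \cP(C)\ll\big(|C|^{-1/2}\log D_K\big)^2 .
\end{equation}
Bella\"iche \cite{Bel} refined this by means of the Littlewood norm
\[
 \|\phi\|_{\mathrm L}=\sum_{\chi\in\mathrm{Irr}(G)}|\langle\phi,\chi\rangle|\,\chi(1).
\]
Say that a real class function $\phi$ \emph{detects} $C$ if $\phi\leq0$ outside $C$ and $\langle\phi,\one\rangle\geq1$. Bella\"iche's bound is essentially $(\varphi(C)\cL)^2$, where $\varphi(C)$ is the least Littlewood norm of a function that detects $C$. It leaves the problem of estimating $\varphi(C)$. See Fiorilli and Jouve \cite{FJ} for further conditional results, including for $S_n$.

The table compares the methods for $G=S_n$. An entry $\beta$ means that the coefficient of $\cL$ is $(n!)^{\beta+o(1)}$. The column headed \cite{CLOZ} shows what the characters of that paper give when they are inserted in Theorem \ref{thm:approach} below.
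\begin{center}
\begin{tabular}{|l|c|c|c|c|}\hline
cycle type&\eqref{eq:benchmark}&\cite{CLOZ}&\eqref{eq:MMS}&Theorem \ref{thm:main}\\\hline
one $n$-cycle&$1$&$0$&$1/2$&$0$\\
$n/2$ transpositions&$1$&$1$&$3/4$&$3/4$\\
an $n/2$-cycle and $n/4$ transpositions&$1$&$1/2$&$5/8$&$3/8$\\
an $n/2$-cycle and cycles of length $\asymp\log n$&$1$&$1/2$&$1/2$&$1/4$\\\hline
\end{tabular}
\end{center}

A very recent preprint \cite{AH} announces proofs of Artin holomorphy and the extended Riemann hypothesis. We have not verified it and do not use it. If it is correct, then $A=2$ throughout, and \eqref{eq:MMS} becomes unconditional and supersedes Theorems \ref{thm:Sn} and \ref{thm:all}. Theorem \ref{thm:main} would still improve on \eqref{eq:MMS} as in the table, and Theorems \ref{thm:sharp} and \ref{thm:rational} would be unaffected.

\subsection{The approach}
As in \cite{CLOZ}, we work only with monomial characters, whose $L$-functions are Hecke $L$-functions. The task is to detect $C$ by a combination of them with small total degree. In \cite{CLOZ} each cycle is detected separately, which is efficient for long cycles only. We detect all the short cycles at once. The key observation is that Giambelli's formula expresses every irreducible character of $S_m$ through Young subgroups with at most $2\sqrt m$ factors. These subgroups have index at most $e^{O(m)}\sqrt{m!}$, which is about the largest character degree.

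\subsection{Optimality}
Let $C_\lambda\subset S_n$ be the class of type $\lambda$, let $z_\lambda=n!/|C_\lambda|$, and let $p_\lambda=z_\lambda\one_{C_\lambda}$. Then $p_\lambda$ detects $C_\lambda$, and so $\varphi(C_\lambda)\leq\|p_\lambda\|_{\mathrm L}=\sum_\chi|\chi(\lambda)|\chi(1)$.

\begin{theorem}\label{thm:sharp}
Let $n\geq2$.
\begin{enumerate}[(a)]
\item For every partition $\lambda$ of $n$ we have $e^{-O(n)}B(\lambda)\leq\|p_\lambda\|_{\mathrm L}\ll3^nB(\lambda)$.
\item Let $\varepsilon>0$. For all but a proportion $\varepsilon$ of the partitions $\lambda$ of $n$, we have $\varphi(C_\lambda)\geq e^{-O_\varepsilon(n)}B(\lambda)$.
\item If $\lambda$ has no part equal to $\lfloor n/2\rfloor$, then $\varphi(C_\lambda)\geq\frac1n\binom n{\lfloor n/2\rfloor}$.
\end{enumerate}
\end{theorem}

Thus for almost all types, Artin's conjecture and the best possible detector together improve the coefficient in Theorem \ref{thm:main} by at most $e^{O(n)}$. By (c), an exponential factor is needed even for $n$-cycles, where $B(\lambda)=1$. These statements limit the method and are not lower bounds for primes. We have not been able to prove (b) for every $\lambda$.

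\subsection{A result for general groups}
The rational class of $g\in G$ is the set of generators of conjugates of $\langle g\rangle$. If $g$ has order $\ell$ with $\omega$ distinct prime factors, then \cite[Theorem 2.1]{CLOZ} gives $\alpha=2^{\omega-1}/\ell$. In the logarithmic setting the factor $2^\omega$ can be made polynomial, by the argument that Shoup \cite{Shoup} used for primitive roots.

\begin{theorem}\label{thm:rational}
If $C$ is the rational class of an element of order $\ell\geq2$, then
\[
 \cP(C)\ll\Big(\frac{\omega^2(1+\log\omega)^2}{\ell}\log D_K\Big)^A .
\]
\end{theorem}

\subsection{Organization}
Section \ref{sec:prelim} collects facts on monomial characters and their $L$-functions. Section \ref{sec:approach} reduces the problem to character theory and proves Theorem \ref{thm:rational}. Section \ref{sec:Sn} proves Theorems \ref{thm:main} and \ref{thm:Sn}, Section \ref{sec:other} proves Theorem \ref{thm:all}, and Section \ref{sec:lower} proves Theorem \ref{thm:sharp}.

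\section{Preliminaries on Artin $L$-functions}\label{sec:prelim}

\subsection{Monomial characters}
A character is \emph{monomial} if it is induced from a linear character of a subgroup. By Brauer's theorem such characters span the class functions, so we may define
\[
 \|\phi\|=\inf\Big\{\sum_i|c_i|\psi_i(1):\ \phi=\sum_ic_i\psi_i,\ c_i\in\mathbb C,\ \psi_i\text{ monomial}\Big\}.
\]
Clearly $\max|\phi|\leq\|\phi\|_{\mathrm L}\leq\|\phi\|$.

A \emph{monomial representation} is one that permutes the lines spanned by some basis. Its character is a sum of monomial characters, so it has norm at most its degree. Monomial representations are preserved by pullback along homomorphisms, induction, tensor products and tensor induction. Hence, for $H\leq G$,
\begin{equation}\label{eq:norm}
 \|\phi|_H\|\leq\|\phi\|,\qquad\|\Ind_H^G\phi\|\leq[G:H]\,\|\phi\|,\qquad\|\phi\phi'\|\leq\|\phi\|\,\|\phi'\|.
\end{equation}

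\subsection{Sums over primes}
Fix a smooth $w\geq0$, supported in $[1/2,1]$, with $\int w=1$. For a class function $\phi$ on $G$ put
\[
 S(x,\phi)=\sum_\kp\phi(\Frob_\kp)\,w(\N\kp/x)\log\N\kp,
\]
where $\kp$ runs over the primes of $k$ whose norm is a rational prime not dividing $D_K$.

\begin{lemma}\label{lem:explicit}
If $x\geq\max\{2,\cL^2\}$, then $S(x,\phi)=\langle\phi,\one\rangle x+O(\|\phi\|\cL x^{1-1/A})$.
\end{lemma}

\begin{proof}
By linearity it suffices to treat $\psi=\Ind_H^G\xi$ with $\xi$ linear, and to obtain the error term with $\psi(1)$ in place of $\|\psi\|$. Then $L(s,\psi)$ is a Hecke $L$-function over $F=K^H$. Minkowski's bound gives $[K:\Q]\ll\log D_K$, so $n_F:=[F:\Q]\ll\psi(1)\cL$. By \cite[Lemma 5.7]{CLOZ}, the Artin conductor satisfies $v_\kp(\mathfrak f_\psi)\leq2\psi(1)v_\kp(\mathfrak D_{K/k})/|G|$. Hence $q=D_k^{\psi(1)}\N\mathfrak f_\psi$ satisfies $\log q\leq2\psi(1)\cL$.

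Let $E=K^{\ker\xi}$. The function $\zeta_E$ is a product of Hecke $L$-functions, one of which is $L(s,\psi)$, and $\zeta_K/\zeta_E$ is entire by the Aramata--Brauer theorem. So by \eqref{eq:A} every nontrivial zero $\rho$ of $L(s,\psi)$ has $\Re\rho\leq1-1/A$. By \cite[Lemmas 5.4 and 5.6]{LO}, both the number of $\rho$ with $|\Im\rho-t|\leq1$ and the value $(L'/L)(-\frac12+it,\psi)$ are $O(\log q+n_F\log(|t|+3))$. The trivial zero at $s=0$ has order at most $n_F$.

Write $-L'/L=\sum a(m)m^{-s}$. The Mellin transform $\widehat w$ decays rapidly in vertical strips, so a shift of contour to $\Re s=-1/2$ gives
\begin{align*}
 \sum_ma(m)w(m/x)&=\langle\psi,\one\rangle x-\sum_\rho\widehat w(\rho)x^\rho+O(\log q+n_F)\\
 &=\langle\psi,\one\rangle x+O(\psi(1)\cL x^{1-1/A}).
\end{align*}
The primes $m\nmid D_K$ contribute $S(x,\psi)$. Since $|a(p^j)|\leq n_F\log p$, proper prime powers contribute $O(n_F\sqrt x)$. Every prime factor of $D_K$ occurs to a power at least $|G|/2$, so $\sum_{p\mid D_K}\log p\leq2\cL\leq2\sqrt x$. These primes therefore also contribute $O(n_F\sqrt x)$.
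\end{proof}

\section{The general approach}\label{sec:approach}

The following is Bella\"iche's criterion with the monomial norm in place of the Littlewood norm. It plays the role of \cite[Theorem 4.1]{CLOZ}.

\begin{theorem}\label{thm:approach}
If $\phi$ detects $C$, then $\cP(C)\ll(\|\phi\|\cL)^A$.
\end{theorem}

\begin{proof}
Take $x=(c\|\phi\|\cL)^A$ with $c$ a large absolute constant. Since $\|\phi\|\geq1$ and $\cL\gg1$, Lemma \ref{lem:explicit} applies and gives $S(x,\phi)>0$. So some prime counted by $S(x,\phi)$ has $\phi(\Frob_\kp)>0$, and hence $\Frob_\kp\in C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rational}]
We use Iwaniec's shifted sieve \cite{Iw}, in the form \cite[Proposition 2.1]{Shoup}. Let $(u_j)$ be finitely many nonnegative weights indexed by integers, and let $Q$ be a product of $\omega$ distinct primes. If $|\sum_{d\mid j}u_j-x/d|\leq R$ for all $d\mid Q$, then
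\[
 \sum_{(j,Q)=1}u_j\geq\frac{c_1x}{(1+\log\omega)^2}-c_2\,\omega^2R
\]
with absolute constants $c_1,c_2>0$.

Let $g\in C$, let $Q$ be the radical of $\ell$, and put $u_j=S(x,\Ind_{\langle g\rangle}^G\one_{\{g^j\}})$ for $1\leq j\leq\ell$. For $d\mid\ell$, the indicator of $\langle g^d\rangle$ is an average of $d$ linear characters of $\langle g\rangle$ and has mean $1/d$. By \eqref{eq:norm} and Lemma \ref{lem:explicit}, we may take $R\ll\ell^{-1}x^{1-1/A}\log D_K$. The sifted sum is therefore positive when $x$ is a large constant times the stated bound. It counts only primes with Frobenius in $C$.
\end{proof}

\section{Class functions on symmetric groups}\label{sec:Sn}

\subsection{Preliminaries}
We identify class functions on $S_n$ with symmetric functions of degree $n$, as in \cite[I.7]{Mac}. The irreducible character $\chi_\kappa$ is the Schur function $s_\kappa$. The trivial and sign characters are $h_n$ and $e_n$, and $p_\lambda$ is the power sum $\prod_ip_{\lambda_i}$. Multiplication of symmetric functions is induction from Young subgroups. Hence a product of $h$'s and $e$'s is a monomial character whose degree is a multinomial coefficient. More generally, if $F_i$ has degree $n_i$ and $\sum n_i=n$, then \eqref{eq:norm} gives
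\begin{equation}\label{eq:product}
 \Big\|\prod_iF_i\Big\|\leq\frac{n!}{\prod_in_i!}\prod_i\|F_i\|.
\end{equation}
We write $\parts(n)=e^{O(\sqrt n)}$ for the number of partitions of $n$.

\subsection{Detecting cycles}

\begin{lemma}\label{lem:giambelli}
Every irreducible character of $S_m$ is a signed sum of at most $m^{\sqrt m}$ monomial characters, each of degree at most $(2\sqrt m)^m$.
\end{lemma}

\begin{proof}
Write $\kappa=(a_1,\dots,a_d\mid b_1,\dots,b_d)$ in Frobenius notation. Here $d\leq\sqrt m$ is the side of the Durfee square, and $\sum_i(a_i+b_i+1)=m$. By \cite[I.3, Example 9]{Mac},
\[
 s_\kappa=\det\big(s_{(a_i\mid b_j)}\big)_{i,j\leq d},\qquad
 s_{(a\mid b)}=\sum_{v=0}^b(-1)^vh_{a+1+v}\,e_{b-v}.
\]
Expanding gives $d!\prod_j(b_j+1)\leq d!(m/d)^d\leq m^d$ terms. Each is, up to sign, a product of $2d$ functions $h_i$ or $e_i$. Its degree is a multinomial coefficient with $2d$ entries, so it is at most $(2d)^m$.
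\end{proof}

\begin{lemma}\label{lem:cycles}
We have $\|p_\ell\|\leq\ell2^{\ell-1}$. If $\mu$ is a partition of $m$ with $r$ parts, then
\[
 \|p_\mu\|\leq e^{O(m^{2/3})}(2\sqrt m)^mz_\mu^{1/2}\leq e^{O(m^{2/3})}2^mm^{(m+r)/2}.
\]
\end{lemma}

\begin{proof}
The first bound follows from $p_\ell=\sum_{j=1}^\ell(-1)^{j-1}je_jh_{\ell-j}$, which is essentially the construction of \cite[Theorem 6.1]{CLOZ}.

For the second, we have $p_\mu=\sum_\kappa\chi_\kappa(\mu)\chi_\kappa$. Cauchy--Schwarz and column orthogonality give $\sum_\kappa|\chi_\kappa(\mu)|\leq(\parts(m)z_\mu)^{1/2}$. Now apply Lemma \ref{lem:giambelli}. Finally, if $\mu$ has $m_j$ parts equal to $j$, then $z_\mu=\prod j^{m_j}m_j!\leq\prod(jm_j)^{m_j}\leq m^r$.
\end{proof}

\begin{proposition}\label{prop:B}
For every partition $\lambda$ of $n$ we have $\|p_\lambda\|\ll3^nB(\lambda)$.
\end{proposition}

\begin{proof}
Call a part $\ell$ \emph{long} if $(n/\ell)^\ell<n^{(\ell+1)/2}$. This forces $\ell\geq2$, and then $\ell>n^{1/4}$. So the product of the long parts is at most $n^{n^{3/4}}=e^{o(n)}$. Suppose that the other parts form a partition $\mu$ of $m$ with $r'$ parts. Then
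\[
 B(\lambda)=n^{(m+r')/2}\prod_{\ell\text{ long}}(n/\ell)^\ell .
\]
Apply \eqref{eq:product} to $p_\lambda=p_\mu\prod_{\ell\text{ long}}p_\ell$, using $n!/\prod n_i!\leq\prod(n/n_i)^{n_i}$ and Lemma \ref{lem:cycles}. With factors involving $m$ read as $1$ when $m=0$, we get
\[
 \|p_\lambda\|\leq e^{o(n)}2^n\Big(\frac nm\Big)^mm^{(m+r')/2}\prod_{\ell\text{ long}}\Big(\frac n\ell\Big)^\ell
 \leq e^{o(n)}2^n\Big(\frac nm\Big)^{m/2}B(\lambda).
\]
The result follows because $(n/m)^{m/2}\leq e^{n/(2e)}$ and $2e^{1/(2e)}<3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The restriction $\phi=p_\lambda|_G$ is a nonnegative virtual character of $G$ with support $C\neq\emptyset$. Its mean is therefore a positive integer, so $\phi$ detects $C$. Apply Theorem \ref{thm:approach}, \eqref{eq:norm} and Proposition \ref{prop:B}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Sn}]
Let $C=C_\lambda$. Since $\cL=(\log D_K)/n!$, it suffices by Theorem \ref{thm:approach} to bound $\|p_\lambda\|/n!$. Lemma \ref{lem:cycles}, with $n^n\leq e^nn!$ and $2\sqrt e<4$, gives
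\[
 \|p_\lambda\|/n!\ll4^n(z_\lambda/n!)^{1/2}=4^n|C|^{-1/2}.
\]
Next write $p_\lambda=p_\mu p_1^{n-s}$, where $\mu$ lists the nontrivial cycles. By \eqref{eq:product}, Lemma \ref{lem:cycles} and $2e<6$, we have $\|p_\lambda\|/n!\leq\|p_\mu\|/s!\ll6^ss^{-(s-m)/2}$.
\end{proof}

\section{Results for other permutation groups}\label{sec:other}

In this section $G\leq S_n$ is arbitrary and $T=7+\log n$. We write $X\lesssim Y$ for $X\leq T^{O(n)}Y$. Two standard facts are needed. A primitive group of degree $m$ that does not contain $A_m$ has order less than $4^m$ \cite{PS}. A subgroup of $S_n$ has at most $5^{n-1}$ conjugacy classes \cite{KR}.

We first show that $G$ is close to a product of wreath products.

\begin{lemma}\label{lem:structure}
There are disjoint sets $\Omega_1,\dots,\Omega_s\subseteq\{1,\dots,n\}$, with $s\geq0$, and a partition of each $\Omega_i$ into $m_i$ cells of equal size $t_i\leq T$, with the following properties. The group $G$ permutes the sets $\Omega_i$ and the cells. If $U_i\cong S_{t_i}\wr S_{m_i}$ is the group of permutations of $\Omega_i$ preserving its partition, and $V=\prod_iU_i\leq S_n$, then
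\[
 [G:G\cap V]\lesssim1\qquad\text{and}\qquad[V:G\cap V]\lesssim1 .
\]
\end{lemma}

\begin{proof}
In each orbit of size greater than $T$, choose a block of imprimitivity that is minimal subject to having size greater than $T$. It may be the whole orbit. Inside it choose a maximal proper sub-block. Call the translates of these two blocks \emph{large} and \emph{small} respectively, and also call each orbit of size at most $T$ a small block. Small blocks have size at most $T$. The stabilizer of a large block $\Delta$ acts primitively on the set $\overline\Delta$ of small blocks inside it.

Let $N\trianglelefteq G$ consist of the elements that stabilize every large block $\Delta$ and permute every $\overline\Delta$ evenly. There are at most $n/T$ large blocks, so $[G:N]\leq(2n)^{n/T}\leq e^n$. Call $\Delta$ \emph{full} if $|\overline\Delta|\geq7$ and $N$ induces the alternating group on $\overline\Delta$. The group induced by $N$ on $\overline\Delta$ is normal in a primitive group. So if $\Delta$ is not full, it has order at most $4^{|\overline\Delta|}$.

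Call two full blocks $\Delta,\Delta'$ equivalent if $N$ has the same kernel on $\overline\Delta$ and $\overline{\Delta'}$. Let the sets $\Omega_i$ be the unions of the equivalence classes, and let $A_{m_i}$ be the corresponding quotients of $N$. These are nonabelian simple quotients with distinct kernels, so $N$ maps onto $\prod_iA_{m_i}$. Since $\mathrm{Aut}(A_m)=S_m$ for $m\geq7$, equivalent blocks give isomorphic $N$-sets $\overline\Delta$. Define a \emph{cell} to be the union of all small blocks in $\Omega_i$ that have a given stabilizer in $N$. Then $\Omega_i$ consists of $m_i$ cells. They are permuted transitively by $N$, so they have a common size $t_i$. As $N$ is normal, $G$ permutes the $\Omega_i$ and the cells.

Now discard those $\Omega_i$ with $t_i>T$, and let $\Omega_0$ be the complement of the remaining ones. The discarded $m_i$ have sum at most $n/T$. Hence $N$ acts on the small blocks in $\Omega_0$ through a group of order at most $4^nn^{n/T}$, and on $\Omega_0$ itself through a group of order at most $(4eT)^n$. The kernel of this last action lies in $V$, so $[G:G\cap V]\lesssim1$. Finally, $|V|\leq T^n\prod_im_i!\leq(2T)^n|G|$, which gives the other bound.
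\end{proof}

\begin{lemma}\label{lem:wreath}
Let $U=S_t\wr S_m$ with $t\leq T$, and let $y\in U$. The indicator of the conjugacy class of $y$ can be written as $\sum_jc_j\psi_j$, where the $\psi_j$ are characters of monomial representations and
\[
 \psi_j(1)\leq T^{O(tm)}\sqrt{m!},\qquad\sum_j|c_j|\leq T^{O(tm)}|C_U(y)|^{-1/2}.
\]
\end{lemma}

\begin{proof}
For a class function $\tau$ on $S_t$ and $u\in S_t\wr S_m$, let $\widetilde\tau(u)$ be the product of the values of $\tau$ at the cycle products of $u$. If $\tau$ is the character of a monomial representation, then so is $\widetilde\tau$, and it has degree $\tau(1)^m$.

By Lemma \ref{lem:giambelli}, an irreducible $\tau$ is a difference $\tau_+-\tau_-$ of two such characters, of degrees at most $T^{O(t)}$. Expanding the product over cycles gives
\begin{equation}\label{eq:super}
 \widetilde\tau=\sum_{j=0}^m(-1)^j\,\Ind_{(S_t\wr S_{m-j})\times(S_t\wr S_j)}^{S_t\wr S_m}
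 \big(\widetilde{\tau_+}\times\sgn_{S_j}\,\widetilde{\tau_-}\big).
\end{equation}
Here we used that $(-1)^j\sgn(\sigma)=(-1)^v$ when $\sigma\in S_j$ has $v$ cycles.

By \cite[\S4.4]{JK}, every irreducible character of $U$ is induced from a character $\prod_\tau\widetilde\tau\,\chi_{\kappa(\tau)}$ of a subgroup $\prod_\tau S_t\wr S_{m_\tau}$. Here $\tau$ runs over $\mathrm{Irr}(S_t)$, the $m_\tau$ have sum $m$, and $\kappa(\tau)$ is a partition of $m_\tau$. The subgroup has index at most $\parts(t)^m$. Apply \eqref{eq:super} to each $\widetilde\tau$ and Lemma \ref{lem:giambelli} to each $\chi_{\kappa(\tau)}$. This writes the irreducible character as a signed sum of $e^{O(m)}$ characters of monomial representations, each of degree at most $T^{O(tm)}\sqrt{m!}$.

Finally, the indicator equals $|C_U(y)|^{-1}\sum_\chi\overline{\chi(y)}\chi$, and $\sum_\chi|\chi(y)|\leq(5^{tm}|C_U(y)|)^{1/2}$.
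\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Write $g^X$ for the set of conjugates of $g$ by a group $X$. Choose $g\in C$ with $|g^G|\geq5^{-n}|C|$. Let $V$ be as in Lemma \ref{lem:structure}. It is normalized by $G$, so $J=\langle g\rangle V$ is a group.

Let $I$ index one set $\Omega_i$ from each cycle of $g$ on $\{\Omega_1,\dots,\Omega_s\}$, and let $a_i$ be the length of that cycle. For $h\in gV$ and $i\in I$, put $h_i=h^{a_i}|_{\Omega_i}\in U_i$. Define
\[
 Y=\{h\in gV:\ h_i\text{ is conjugate to }g_i\text{ in }U_i\text{ for all }i\in I\}.
\]
An element $h\in Y$ agrees with $g$ outside $\Omega_1\cup\dots\cup\Omega_s$. Its other cycle lengths are those of the $h_i$, multiplied by $a_i$. So $h$ has type $\lambda$. Note also that $g^V\subseteq Y$.

We next bound the norm of $\one_Y$ on $J$. The stabilizer of $\Omega_i$ in $J$ has index $a_i$ and maps to $U_i$. Pull back a monomial representation of $U_i$ with character $\psi$ to this stabilizer, and tensor induce it to $J$. The result is monomial of degree $\psi(1)^{a_i}$. Its character at $h\in gV$ is $\psi(h_i)$, since $h$ permutes the $a_i$ cosets cyclically. Moreover $\|\one_{gV}\|\leq1$, because $J/V$ is cyclic. Multiplying the expansions of Lemma \ref{lem:wreath} over $i\in I$, and then by $\one_{gV}$, shows that $\one_Y$ is a class function on $J$ with
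\[
 \|\one_Y\|\lesssim\prod_{i\in I}\frac{(m_i!)^{a_i/2}}{|C_{U_i}(g_i)|^{1/2}}
 \leq\Big(\frac{|V|}{|C_V(g)|}\Big)^{1/2}=|g^V|^{1/2}.
\]
We used here that $\sum_{i\in I}a_it_im_i\leq n$, and that restriction embeds $C_V(g)$ in $\prod_{i\in I}C_{U_i}(g_i)$.

Let $H=G\cap J$, and put
\[
 \phi=\frac{|H|}{|Y\cap H|}\,\Ind_H^G\one_{Y\cap H}.
\]
This function has mean $1$ and is supported on $C$, so it detects $C$. Let $M=|g^{G\cap V}|$. Then $|Y\cap H|\geq M$, and Lemma \ref{lem:structure} gives $|g^V|\lesssim M$ and $|g^G|\lesssim M$. By \eqref{eq:norm},
\[
 \|\phi\|\leq\frac{|G|\,\|\one_Y\|}{M}\lesssim\frac{|G|}{M^{1/2}}\lesssim\frac{|G|}{|C|^{1/2}}.
\]
The result follows from Theorem \ref{thm:approach}.
\end{proof}

\section{Limits of the method}\label{sec:lower}

\subsection{The Littlewood norm of a class}
Let $c(u)=j-i$ be the content of the box $u=(i,j)$ of a Young diagram. For a partition $\kappa$ of $n$, put
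\[
 R(\kappa)=\sum_{u\in\kappa}\log^+\frac{|c(u)|}{\sqrt n}.
\]
The next lemma is a crude form of the comparison of degrees with virtual degrees in \cite{LS}.

\begin{lemma}\label{lem:degree}
We have $\log\chi_\kappa(1)\geq\frac n2\log n-R(\kappa)-O(n)$.
\end{lemma}

\begin{proof}
Let $d\leq\sqrt n$ be the side of the Durfee square. The hook lengths $a_i+b_j+1$ inside it have mean $n/d$. Their product is therefore at most $(n/d)^{d^2}\leq e^nn^{d^2/2}$.

Consider the part of a row that lies to the right of the square. Its $v$-th box from the right has hook length at most $v+\sqrt n$, and its $v$-th box from the left has content at least $v$. Columns behave in the same way. So the product of all hook lengths is at most $(2e)^n\prod_u\max\{|c(u)|,\sqrt n\}$. Now apply the hook length formula.
\end{proof}

Fix $\lambda$, and let $\E$ denote the average over $\kappa$ with the probability weights $\chi_\kappa(\lambda)^2/z_\lambda$.

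\begin{lemma}\label{lem:contents}
We have $\E R(\kappa)\leq\sum_i\lambda_i\log^+(\lambda_i/\sqrt n)+O(n)$.
\end{lemma}

\begin{proof}
Let $q=e^{it}$ with $0<t\leq n^{-1/2}$. Let $\mathcal D$ be the coefficient of $x^0$ in the vertex operator
\[
 \exp\Big(\sum_{j\geq1}\frac{1-q^{-j}}{j}\,p_jx^j\Big)
 \exp\Big(-\sum_{j\geq1}(1-q^j)\,x^{-j}\frac{\partial}{\partial p_j}\Big).
\]
By the boson--fermion correspondence \cite[Lectures 5 and 6]{KacRaina}, the Schur functions are its eigenvectors:
\[
 \mathcal Ds_\kappa=\Big(1-|1-q|^2\sum_{u\in\kappa}q^{c(u)}\Big)s_\kappa .
\]
The average of this eigenvalue is $\langle\mathcal Dp_\lambda,p_\lambda\rangle/z_\lambda$, which is the coefficient of $p_\lambda$ in $\mathcal Dp_\lambda$. Suppose that $\lambda$ has $m_j$ parts equal to $j$. Put $y_j=|1-q^j|^2/j$ and $y=\sum_jm_jy_j$, so that $y\leq n|1-q|^2\leq1$. From the definition of $\mathcal D$, the coefficient is
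\[
 \prod_j\sum_{v=0}^{m_j}\binom{m_j}{v}\frac{(-y_j)^v}{v!}=1-y+O(y^2).
\]
Comparing the two expressions and taking real parts gives
\[
 \E\sum_{u\in\kappa}\big(1-\cos(c(u)t)\big)
 =\sum_i\frac1{\lambda_i}\sum_{0\leq a,b<\lambda_i}\big(1-\cos((a-b)t)\big)+O(n^2t^2).
\]
Integrate against $dt/t$ over $(0,n^{-1/2}]$. The integral of $1-\cos(ct)$ is $\log^+(|c|/\sqrt n)+O(1)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(a)]
The upper bound follows from Proposition \ref{prop:B}. For the lower bound, let $\lambda$ have $r$ parts, $m_j$ of them equal to $j$. The inequality $x^m/m!\leq e^x$ gives
\[
 \frac{n^r}{z_\lambda}=\prod_j\frac{(n/j)^{m_j}}{m_j!}\leq\prod_j2^{jm_j}\exp\Big(\frac{n}{j2^j}\Big)\leq4^n .
\]
Since $|\chi_\kappa(\lambda)|\leq z_\lambda^{1/2}$, Jensen's inequality and the two lemmas yield
\[
 \|p_\lambda\|_{\mathrm L}\geq z_\lambda^{1/2}\,\E\chi_\kappa(1)
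 \geq e^{-O(n)}n^{r/2}\prod_i\Big(\frac{n}{\max\{\lambda_i,\sqrt n\}}\Big)^{\lambda_i}
 \geq e^{-O(n)}B(\lambda).\qedhere
\]
\end{proof}

\subsection{Arbitrary detectors}

\begin{lemma}\label{lem:dual}
Let $\nu$ be a probability measure on the partitions of $n$ that gives no mass to $\lambda$. Suppose that $|\int\chi\,d\nu|\leq\chi(1)/X$ for every nontrivial irreducible character $\chi$. Then $\varphi(C_\lambda)\geq X$.
\end{lemma}

\begin{proof}
If $\phi$ detects $C_\lambda$, then $0\geq\int\phi\,d\nu\geq1-\|\phi\|_{\mathrm L}/X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(b)]
Since $\varphi\geq1$, we may assume that $n$ is large in terms of $\varepsilon$. Let $Q(\kappa)$ be the sum of the squares of all row and column lengths of $\kappa$. This is twice the sum of the hook lengths. The Hardy--Ramanujan formula gives $\parts(n-u)\ll\parts(n)e^{-u/\sqrt n}$. So the mean of $Q$ over all partitions is
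\[
 2\sum_{j,v\geq1}j^2\,\frac{\parts(n-jv)}{\parts(n)}\ll\sum_{j\geq1}\frac{j^2}{e^{j/\sqrt n}-1}\ll n^{3/2}.
\]
Hence $Q(\kappa)\ll_\varepsilon n^{3/2}$ outside a set $\mathcal E$ of at most $\varepsilon\,\parts(n)/4$ partitions.

Let $\kappa\notin\mathcal E$. Its mean hook length is $O_\varepsilon(\sqrt n)$, so $\chi_\kappa(1)\geq e^{-O_\varepsilon(n)}n^{n/2}$. (A sharper statement is due to Szalay and Tur\'an \cite{ST}.) Also $\kappa$ has $O_\varepsilon(n^{3/4})$ parts, so $B(\kappa)\leq e^{O_\varepsilon(n)}n^{n/2}$.

Give each partition $\mu$ the probability $1/z_\mu$. By Carath\'eodory's theorem, there is a probability measure $\nu$, supported on at most $|\mathcal E|+2$ partitions, that gives the same integrals to the characters $\chi_\kappa$ with $\kappa\in\mathcal E$ and to the function $\mu\mapsto z_\mu^{1/2}$. Thus $\int\chi_\kappa\,d\nu=0$ if $\kappa\in\mathcal E$ and $\chi_\kappa$ is nontrivial. For every $\kappa$ we have
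\[
 \Big|\int\chi_\kappa\,d\nu\Big|\leq\int z_\mu^{1/2}\,d\nu=\sum_\mu z_\mu^{-1/2}\leq\parts(n)^{1/2}.
\]
Lemma \ref{lem:dual} now gives the required bound for every $\lambda$ outside $\mathcal E$ and the support of $\nu$. This excludes at most $2|\mathcal E|+2\leq\varepsilon\,\parts(n)$ partitions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(c)]
The construction is modelled on Selberg's examples in sieve theory. Let $l=\lfloor n/2\rfloor$ and $m=n-l$. Let $\nu$ be the distribution of the cycle type of a uniform element of $S_m$ times a disjoint $l$-cycle. It gives no mass to $\lambda$, and $\int\chi_\kappa\,d\nu=\langle h_mp_l,s_\kappa\rangle$. Since $l\leq m$, the Murnaghan--Nakayama rule gives
\[
 h_mp_l=s_{(n)}+\sum_{j=1}^l(-1)^{l-j}s_{(m,j,1^{l-j})}.
\]
By the hook length formula, the $j$-th character in the sum has degree
\[
 \binom nl\binom{l-1}{j-1}\frac{m-j+1}{n-j+1}\geq\frac1n\binom nl .
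\]
Apply Lemma \ref{lem:dual}.
\end{proof}

\end{document}
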